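# Proof of criticality, and an exact dimension 1/2, for states with vanishing Lyapunov exponents in dual spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Xia conjectured that a state is critical when its Lyapunov exponents vanish in both position and momentum space. Their example was a chain with an imaginary tangent potential, and their evidence for its criticality was numerical. We prove the prediction for this model on rings, uniformly in the frequency. For all but a vanishing fraction of the predicted states, the minimal scaling index in both spaces lies in $[c,1-c]$, where $c>0$ is an absolute constant. The index tends to exactly $1/2$ when the geometric mean of the partial quotients of the frequency diverges. For bounded partial quotients, including the golden-mean model, the states are multifractal. Exceptions cannot be avoided: on the infinite chain, a dense set of energies satisfies the criterion and carries extended states.

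## I. Introduction

In one dimension, Anderson localization [1] is detected by a positive Lyapunov exponent $\gamma$. The value $\gamma=0$ says less, because it is shared by extended and critical states. These are separated by the minimal scaling index $\beta_{\min}$, defined on $L$ sites by $\max_n|\psi_n|^2=L^{-\beta_{\min}}$. It tends to 1 for an extended state and to 0 for a localized one, and it stays strictly in between for a critical state.

Liu and Xia [2] proposed to predict criticality from the condition
$$\gamma=\gamma_m=0, \tag{1}$$
where $\gamma_m$ is the exponent in momentum space. They found a model satisfying Eq. (1) on a whole band and computed $\beta_{\min}$ numerically for a few states.

Much work has followed. Reference [3] argues that critical states scale comparably in the two spaces. Reference [4] shows that exponential localization cannot occur in both spaces and locates the set (1) in further models, but it gives no bound on $\beta_{\min}$. Reference [5] studies a nonreciprocal ring whose states are explicit products in position space. It derives the logarithmic variance of the log-amplitude and obtains dimensions from extreme-value arguments and numerics. The older exact results on critical wave functions concern special energies, such as the band centers of the Fibonacci and Harper chains [6,7]. To our knowledge, $0<\beta_{\min}<1$ has not been proved for the band of Ref. [2], where the position-space states have no product form.

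Here we prove this inequality for almost all states of the band and for every frequency. We also determine the exponent when the partial quotients are large.

## II. Model and prediction

Write $e(y)=e^{2\pi iy}$, and let $\|y\|$ be the distance from $y$ to $\mathbb Z$. For $0<V<2$, consider
$$(H\psi)_n=\psi_{n+1}+\psi_{n-1}+iV\tan(\pi\omega n+\theta)\psi_n=E\psi_n \tag{2}$$
on a ring with twist $\psi_{n+L}=e(L\chi)\psi_n$. The frequency $\omega=p/L$ is a reduced fraction, and by reflection we take $0<\omega\le1/2$. The phases $\theta,\chi$ are real. With $\tau=-e^{2i\theta}$, the potential is finite exactly when $\tau^L\ne1$, which we assume. For irrational frequency, Ref. [2] shows that Eq. (1) holds on the band
$$\Sigma=[V-2,\,2-V].$$

Expand $\omega=[0;a_1,\dots,a_N]$, with convergents $p_\ell/q_\ell$, so that $q_0=1$ and $q_N=L$. Set
$$\lambda=\frac{\ln L}{N}.$$
Up to an error of at most $\ln2$, this is the mean of $\ln a_\ell$.

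For a normalized $\psi$, put $f(k)=L^{-1/2}\sum_n\psi_ne(-kn)$, with $k\in\chi+L^{-1}\mathbb Z$ modulo 1. Let $\mu=|\psi|^2$ and $\nu=|f|^2$. The Rényi entropies $S_s(P)=(1-s)^{-1}\ln\sum P^s$, with the usual limits at $s=1,\infty$, are nonincreasing in $s$. The dimensions in the two spaces are
$$D_s=\frac{S_s(\mu)}{\ln L},\qquad \tilde D_s=\frac{S_s(\nu)}{\ln L}.$$
Thus $D_\infty=\beta_{\min}$, and $D_2$ is the exponent of the inverse participation ratio. A *band eigenvalue* is an eigenvalue within $(\ln L)/L$ of $\Sigma$, counted with multiplicity.

**Theorem.** There are absolute constants $c,C>0$ with the following property. Fix $V\in(0,2)$ and $\varepsilon>0$, let $L\ge L_0(V,\varepsilon)$, and let $p,\theta,\chi$ be arbitrary. The number of band eigenvalues is within $\varepsilon L$ of $\frac{2L}{\pi}\arccos\frac V2$. After at most $\varepsilon L$ of them are discarded, every right eigenvector of the others satisfies:

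(i) For $1\le s\le\infty$,
$$c\le D_s\le1-c,\qquad c\le\tilde D_s\le1-c.$$

(ii) For $1\le s\le\infty$,
$$\left|D_s-\tfrac12\right|+\left|\tilde D_s-\tfrac12\right|\le C\,\frac{\ln(2+\lambda)}{\lambda}+\varepsilon .$$

(iii) If $\sum a_\ell\le M\ln L$ and $|1-\tau^L|\ge L^{-M}$ for some $M\ge1$, then $D_s\ge1-C_Ms-\varepsilon$ for $0<s\le1/2$. Here $C_M$ depends only on $M$.

Part (i) is the prediction of Ref. [2]. Part (ii) gives $\beta_{\min}\to1/2$ in both spaces whenever $\lambda\to\infty$, for example along the convergents of $\tanh\frac12=[0;2,6,10,\dots]$. The limit depends on neither $V$ nor $E$. Parts (i) and (iii) together show that $D_s$ varies with $s$, which is multifractality.

The potential of Ref. [2] is $iV\tan(2\pi\alpha n+\theta)$ with $\alpha=(\sqrt5-1)/2$. For odd Fibonacci sizes $L=F_m$, its approximant has $\omega=F_{m-3}/F_m$. All partial quotients of this fraction equal 4, except the last, which is 3 or 5. At $\theta=0$ we have $\tau^L=-1$, so (iii) applies.

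## III. Analytical verification and self-similarity

Introduce angles $u,v$ by
$$E+V=2\cos2\pi u,\qquad E-V=2\cos2\pi v.$$
They are real on $\Sigma$. Put $A(k)=2\cos2\pi k-2\cos2\pi u$ and $B(k)=2\cos2\pi k-2\cos2\pi v$. With $\zeta_n=-\tau e(\omega n)$, the potential is $V(\zeta_n-1)/(\zeta_n+1)$. Multiplying Eq. (2) by $1+\zeta_n$ and transforming gives the dual equation of Ref. [2], familiar from the Maryland model [8]:
$$A(k+\omega)f(k+\omega)=\tau B(k)f(k). \tag{3}$$

This equation already shows that some states must be discarded.

**Proposition 1.** Let $1\le m<L$ and $2|\sin\pi m\omega|>V$. For suitable twists, each of the energies
$$E=\pm\cot(\pi m\omega)\sqrt{4\sin^2\pi m\omega-V^2}\in\Sigma$$
has an eigenvector with $\beta_{\min}\ge1-\ln(m+1)/\ln L$. On the infinite chain with irrational $\omega$, these energies carry finite sums of plane waves and are dense in $\Sigma$.

*Proof.* Choose real $u$ with $2\sin\pi(2u+m\omega)\sin\pi m\omega=V$, and set $v=u+m\omega$ and $\chi=u$. This gives the stated energies, with $A(u)=B(u+m\omega)=0$.

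Start Eq. (3) at the last zero of $A$ among $u,u+\omega,\dots,u+m\omega$. It terminates at $u+m\omega$. Hence $f$ has at most $m+1$ nonzero entries, and $|\psi_n|^2\le(m+1)/L$. The same construction works on $\mathbb Z$.

Finally, $E^2=4+V^2-4y-V^2/y$ with $y=\sin^2\pi m\omega$. This function maps $[V^2/4,1]$ onto $[0,(2-V)^2]$, which gives density. ∎

For the other states we iterate Eq. (3) $q=q_\ell$ times and call $\ell$ the *level*. With $Yf(k)=\tau^{-q}f(k+q\omega)$,
$$A_\ell\,Yf=B_\ell f,\qquad A_\ell(k)=\prod_{j=1}^{q}A(k+j\omega),\qquad B_\ell(k)=\prod_{j=0}^{q-1}B(k+j\omega). \tag{4}$$
In position space, $Y$ is multiplication by $\tau^{-q}e(-q\omega n)$. So Eq. (4) controls Fourier coefficients of $\mu$, viewed as a measure on the points $x=\omega n \bmod 1$.

When $a_{\ell+1}$ is large, Eq. (4) approximately reproduces Eq. (3), with new parameters
$$E_\ell+V_\ell=2\cos2\pi q_\ell u,\qquad E_\ell-V_\ell=2\cos2\pi q_\ell v. \tag{5}$$
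A related exact renormalization of Maryland transfer matrices is given in Ref. [9]. Such a level squeezes the state into about $\sqrt{a_{\ell+1}}$ of its $a_{\ell+1}$ cells, much like the wave packets of twisted Toeplitz matrices [10]. When the partial quotients are small, we instead find many levels at which $\langle f,Yf\rangle$ is a sum without cancellation.

To state the outcome, let $\rho=|f|/\sum|f|$. We have $|\psi_n|\le L^{-1/2}\sum|f|$, a case of the entropic uncertainty relation [11]. Jensen's inequality gives $S_1(\rho)\ge2\ln\sum|f|=S_{1/2}(\nu)$. Therefore
$$S_\infty(\mu)\ge\ln L-S_1(\rho),\qquad S_1(\nu)\le S_1(\rho). \tag{6}$$

Fix a compact interval $I\subset(V-2,2-V)\setminus\{0\}$. An eigenvector with eigenvalue $E$ *belongs to* $t\in I$ if $|u(E)-u(t)|$ and $|v(E)-v(t)|$ are at most $(\ln L)/L$. "Most $t$" means all $t\in I$ outside a set of measure $o(1)$ as $L\to\infty$, uniformly in $p,\theta,\chi$.

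**Proposition 2.** For most $t$, every eigenvector belonging to $t$ satisfies
$$S_1(\mu),\,S_1(\rho)\le(\tfrac12+\Delta)\ln L,\qquad S_\infty(\nu)\ge(\tfrac12-\Delta)\ln L,$$
where $\Delta=C\ln(2+\lambda)/\lambda+o(1)$ and $C$ is absolute.

**Proposition 3.** For each $\lambda_0$ there is $c>0$, depending only on $\lambda_0$, such that the following holds when $\lambda\le\lambda_0$. For most $t$, every eigenvector belonging to $t$ satisfies
$$S_1(\mu),\,S_1(\rho)\le(1-c)\ln L,\qquad S_\infty(\nu)\ge c\ln L.$$

*Proof of the Theorem.* Section S-1 counts the band eigenvalues. It also shows that all but $\varepsilon L$ of them belong to energies $t$ covered by Propositions 2 and 3.

Proposition 2, Eq. (6) and monotonicity in $s$ give (ii). Choose an absolute $\lambda_0$ such that $\Delta\le1/4$ for $\lambda\ge\lambda_0$ and large $L$. Then (i) follows from Proposition 2 for $\lambda\ge\lambda_0$, and from Proposition 3 and Eq. (6) otherwise. Part (iii) is proved in Sec. S-5. ∎

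## IV. Conclusion

In the model for which it was proposed, criterion (1) correctly predicts criticality for almost all states, though not for all. The exponents depend on the arithmetic of the frequency. Bounded partial quotients give multifractal states, while large ones give the single dimension $1/2$ for all $s\ge1$. In the latter regime the equal scaling suggested in Ref. [3] is exact.

We have not determined the value of $\beta_{\min}$ for the golden mean, and our constant $c$ is far from optimal. Open chains and other models also lie outside the theorem.

---

# Supplementary Material

Section S-1 locates the eigenvalues, and Sec. S-2 develops the estimates used at each level. Sections S-3 and S-4 prove Propositions 2 and 3. Section S-5 proves part (iii). The letters $c,C$ denote positive constants that may change from line to line.

## S-1. Derivation of the spectrum near the band

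By Eq. (3), the matrix $Z_\chi=(1+\zeta)(H-E)$ is cyclic bidiagonal in momentum space. Its determinant is $\prod_kA(k)-\tau^L\prod_kB(k)=\pm2F_\chi(E)$, where
$$F_\chi(E)=\cos2\pi Lu-\tau^L\cos2\pi Lv-(1-\tau^L)\cos2\pi L\chi. \tag{S1}$$
Put $\gamma(E)=2\pi\max(|\operatorname{Im}u|,|\operatorname{Im}v|)$, which is the exponent of Ref. [2]. Then $|F_\chi|\le4e^{L\gamma}$ everywhere. Moreover,
$$|F_\chi|\ge\tfrac14e^{L\gamma}\quad\text{if}\quad 2\pi L\big||\operatorname{Im}u|-|\operatorname{Im}v|\big|\ge5. \tag{S2}$$

Off the two coordinate axes, $|\operatorname{Im}u|\ne|\operatorname{Im}v|$. So the subharmonic functions $L^{-1}\ln|F_\chi|$ are locally bounded above and converge to $\gamma$ almost everywhere. They therefore converge in $L^1_{\rm loc}$, and the normalized eigenvalue counting measures converge locally to $\nabla^2\gamma/2\pi$.

This limit has no atoms, since $\gamma$ is continuous. For $t\in I$,
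$$\gamma(t+iy)=\frac{|y|}{\sqrt{4-(|t|+V)^2}}+O(|y|^3).$$
Hence the limiting density on $\Sigma$ is $\pi^{-1}[4-(|t|+V)^2]^{-1/2}$, with total mass $\frac2\pi\arccos\frac V2$.

On $I$ we have $|u'|\ne|v'|$. Thus Eq. (S2) applies when $\operatorname{Re}E\in I$ and $K_I/L\le|\operatorname{Im}E|\le y_I$, for suitable constants $K_I,y_I$. All eigenvalues near $I$ therefore lie within $K_I/L$ of the real axis. Jensen's formula, centered at $t+iK_I/L$, shows that each subinterval of length at most $2/L$ has $O_I(1)$ of them above or below it.

Divide $I$ into subintervals of length between $1/L$ and $2/L$. If a property holds for most $t$, only $o(L)$ subintervals contain no such $t$. So all but $o(L)$ eigenvalues near $I$ belong to such a $t$.

Finally, take two intervals $I$ that cover $\Sigma$ except for small discs around $0$ and $\pm(2-V)$. These discs can be chosen to contain at most $\varepsilon L/2$ eigenvalues. This proves both counting claims.

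## S-2. Derivation of the renormalized dual equation

For $0\le\ell<N$, let $\delta_\ell=q_\ell\omega-p_\ell$. We use the standard facts
$$\frac1{2q_{\ell+1}}\le|\delta_\ell|\le\frac1{q_{\ell+1}},\qquad \|j\omega\|\ge|\delta_\ell|\ \ (0<|j|<q_{\ell+1}),\qquad q_{\ell+2}\ge2q_\ell,$$
together with $\prod a_\ell\le L\le2^N\prod a_\ell$. In particular $N=O(\ln L)$. Define
$$W_\ell=1+\sum_{i=0}^{\ell-1}2^{-i/2}\ln a_{\ell-i},\qquad w_\ell=W_\ell+\frac{q_{\ell+1}\ln L}{L},\qquad \hbar_\ell=\frac{w_\ell}{a_{\ell+1}},\qquad \kappa_\ell=\frac{q_\ell\ln L}{L}.$$
Then $\kappa_\ell\le\hbar_\ell$ and
$$\sum_\ell w_\ell\le C\ln L. \tag{S3}$$
At a fixed level we write $q=q_\ell$ and $\delta=\delta_\ell$.

The first lemma is a shifted Sudler product estimate. The cotangent-sum method is that of Refs. [12].

**Lemma 1.** Let $\Pi(y)=\prod_{j=0}^{q-1}(1-e(y+j\omega))$, $d(y)=\min_{0\le j<q}\|y+j\omega\|$ and $\xi=W_\ell/a_{\ell+1}$. For real $y$:

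(a) $d(y)\le1/q$ and $|\Pi(y)|=q\,d(y)\,e^{O(1+\xi)}$.

(b) If $\xi\le1/10$, then $\Pi(y)=1-e(qy)+O(\xi)$.

*Proof.* The case $q=1$ is immediate. Otherwise let $j_0$ attain the minimum, with $y+j_0\omega\equiv y_0$ and $|y_0|=d(y)$. For $0\le r<q$, choose $j_r\in[0,q)$ with $(j_r-j_0)p_\ell\equiv r\pmod q$. Then
$$y+j_r\omega\equiv y_0+r/q+t_r,\qquad t_r=(j_r-j_0)\delta/q.$$
The points lie within $|\delta|/2$ of an equally spaced grid, so $d\le(1+q|\delta|)/2q\le1/q$. They are $1/2q$-separated, so those with $r\ne0$ are at least $1/4q$ from $\mathbb Z$.

We first claim that
$$\sum_{r=1}^{q-1}t_r\cot(\pi r/q)=O(q|\delta|W_\ell)=O(\xi). \tag{S4}$$
We have $j_r/q=\{j_0/q\pm r\omega'\}$, where $\omega'=q_{\ell-1}/q_\ell=[0;a_\ell,\dots,a_1]$. The convergent denominators of $\omega'$ satisfy $Q_i\ge2^{(i-1)/2}$.

The Denjoy–Koksma inequality bounds the sum of any $Q_i$ consecutive terms $\{x\pm r\omega'\}-\frac12$ by 2. Splitting greedily into such blocks bounds a sum of $R<q$ terms by $2\sum_{Q_i\le R}\min(a_{\ell-i},R/Q_i)$.

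Now use $\sum\cot(\pi r/q)=0$, pair $r$ with $q-r$, and sum by parts. This bounds the left side of Eq. (S4) by
$$Cq|\delta|\Big(1+\sum_i\sum_{R\ge Q_i}\frac{\min(a_{\ell-i},R/Q_i)}{R^2}\Big)\le Cq|\delta|\sum_i\frac{1+\ln a_{\ell-i}}{Q_i},$$
which proves the claim.

Put $r_*=\min(r,q-r)$. For $r\neq0$,
$$\ln\left|\frac{1-e(y_0+r/q+t_r)}{1-e(r/q)}\right|=\pi(y_0+t_r)\cot(\pi r/q)+O(r_*^{-2}).$$
This follows from Taylor's theorem for $r_*\ge4$, and from the separation above for $r_*\le3$. Summing over $r$, with Eq. (S4) and $\prod_{r\ne0}|1-e(r/q)|=q$, gives (a).

In case (b), $|y_0|\le0.55/q$ and $|t_r|\le0.1/q$. Hence
$$\ln\frac{1-e(y_0+r/q+t_r)}{1-e(y_0+r/q)}=t_r\big[\pi\cot(\pi r/q)+i\pi+O(q/r_*^2)\big].$$
Summing gives $\Pi(y)=(1-e(qy_0))e^{O(\xi)}$. Since $qy_0\equiv qy+j_0\delta$, (b) follows. ∎

Direct factorization gives
$$B_\ell(k)=e\big(-qk-\tfrac12\omega q(q-1)\big)\,\Pi(k-v)\,\Pi(k+v).$$
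The same formula gives $A_\ell$, with $(k,v)$ replaced by $(k+\omega,u)$.

From now on the eigenvector belongs to $t$, and $u,v,A_\ell,B_\ell,E_\ell,V_\ell$ are evaluated at $t$. They are therefore all real.

If $\xi=O(1)$, then $\Pi$ is a bounded trigonometric polynomial of degree $q$. By Bernstein's inequality, a complex shift $z$ with $|z|\le1/q$ changes it by $O(q|z|)$. So, when $\kappa_\ell\le1$, Eq. (4) becomes the pointwise relation
$$A_\ell Yf=B_\ell f+O(\kappa_\ell)(|f|+|Yf|). \tag{S5}$$

If $\hbar_\ell\le1/10$, Lemma 1(b) evaluates both coefficients, up to the common sign $(-1)^{p_\ell(q-1)}$. With $g(k)=2\cos2\pi qk-E_\ell$,
$$(g-V_\ell)Yf=(g+V_\ell)f+O(\hbar_\ell)(|f|+|Yf|). \tag{S6}$$
Also $|g|\le4$ and $|g(k+q\omega)-g(k)|\le4\pi\hbar_\ell$.

The second lemma shows that the renormalized angles
$$\Theta_\ell(t)=(q_\ell u,\ q_{\ell+1}u,\ q_\ell v,\ q_{\ell+1}v)\in(\mathbb R/\mathbb Z)^4$$
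are equidistributed over the levels.

**Lemma 2.** Let $G$ be the indicator of a fixed box, or $G=\ln|\sin\pi(y_1\pm y_3)|$, and let $\bar G$ be its mean. Uniformly in $p$ and in the set $\mathcal S$ of levels,
$$\int_I\Big|\sum_{\ell\in\mathcal S}\big(G(\Theta_\ell)-\bar G\big)\Big|\,dt=o(\ln L).$$

*Proof.* We have $u''/u'=(t+V)/(4-(t+V)^2)$, and $v''/v'$ is the same expression with $-V$. These are never equal, so the curve $(u,v)$ has nonzero curvature. Van der Corput's lemma [13] gives
$$\int_Ie(mu+m'v)\,dt=O\big((|m|+|m'|)^{-1/2}\big).$$

Consider a nontrivial character of $\Theta_\ell$. One of its two frequencies is $m_\ell=h_1q_\ell+h_2q_{\ell+1}$, with $(h_1,h_2)\ne0$ fixed. For a constant $b=b(h_1,h_2)$ and $b<\ell\le N-b$, we claim
$$q_{\ell-b}\le|m_\ell|\le q_{\ell+b}.$$
The upper bound is clear. For the lower bound, $m_\ell\ne0$ by coprimality, and $\|m_\ell\omega\|\le(|h_1|+|h_2|)/q_{\ell+1}<|\delta_{\ell-b-1}|$.

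Levels $\ell'\ge\ell+2b+2$ therefore have correlation $O(q_{\ell'-b}^{-1/2})$. So the sum of the character over $\mathcal S$ has $L^2(I)$ norm $O(\sqrt N)$. This proves the lemma for trigonometric polynomials.

A box indicator lies between two trigonometric polynomials whose means are arbitrarily close. For the logarithm, approximate $\ln|\sin\pi y|$ in $L^1$. The remainder $G_1$ satisfies $\int_I|G_1(q(u\pm v))|dt\le C_I\|G_1\|_1$, because $(u\pm v)'\ne0$ on $I$. Since $N=O(\ln L)$, both approximations suffice. ∎

The last lemma converts spreading at each level into a bound on the peak.

**Lemma 3.** Suppose that at each of certain selected levels there is an integer $J_\ell\ge1$ with
$$\sum_{|j|\le J_\ell}\nu(k+jq_\ell\omega)\ge(1+cJ_\ell)\,\nu(k)\quad\text{for all }k. \tag{S7}$$
Suppose also that $2\sum_{\ell<\ell'}J_\ell q_\ell<q_{\ell'}$ for each selected $\ell'$ and for $\ell'=N$, where the sum runs over selected levels. Then $S_\infty(\nu)\ge\sum_\ell\ln(1+cJ_\ell)$.

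*Proof.* The integers $\sum j_\ell q_\ell$ with $|j_\ell|\le J_\ell$ are distinct modulo $L$. Iterate Eq. (S7) from a maximum of $\nu$ and use $\sum\nu=1$. ∎

## S-3. Derivation of the dimension 1/2

Constants in this section are absolute. Put $\Gamma_\ell=\ln(4w_\ell/|V_\ell|)\ge\ln2$. By Eq. (5),
$$|V_\ell|=2|\sin\pi q_\ell(u+v)\,\sin\pi q_\ell(u-v)|.$$
Lemma 2, Eq. (S3) and concavity of the logarithm give, for most $t$,
$$\sum_\ell\Gamma_\ell\le CN\ln(2+\lambda)+o(\ln L). \tag{S8}$$

Call a level *long* if $\hbar_\ell\le c_1|V_\ell|$, where $c_1$ is a small constant. At any other level, $\ln a_{\ell+1}\le C\Gamma_\ell$. Fix a long level and write $\hbar=\hbar_\ell$.

**Concentration in position space.** Equation (S6) says that $\|g(Y-1)f-V_\ell(Y+1)f\|_2=O(\hbar)$. When this is squared, the cross term involves
$$\operatorname{Re}\langle g(Y-1)f,(Y+1)f\rangle=\sum_kg(k)\big[\nu(k+q\omega)-\nu(k)\big]=O(\hbar).$$
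Therefore $\|(Y+1)f\|_2^2=O(\hbar/V_\ell^2)$. Since $Y$ acts as $\tau^{-q}e(-qx)$, there is a point $x_*$ with
$$\int\|qx-x_*\|^2d\mu=O(\hbar/V_\ell^2). \tag{S9}$$

**Concentration in momentum space.** Take moduli in Eq. (S6), multiply by $g(k)$, sum over $k$, and shift the sum on the left. This gives
$$\sum_kg\,\big(|g+V_\ell|-|g-V_\ell|\big)\,\rho=O(\hbar).$$
The coefficient of $\rho$ equals $2\operatorname{sgn}(V_\ell)|g|\min(|g|,|V_\ell|)$. Hence $\sum g^2\rho=O(\hbar/|V_\ell|)$.

Write $E_\ell=2\cos2\pi k_*$. Since $|E_\ell|\le2-|V_\ell|$, we have $\|2k_*\|^2\ge c|V_\ell|$. Factorizing $g$ gives $|g|\ge c\|2k_*\|\min_\pm\|qk\pm k_*\|$. Thus
$$\int\min_\pm\|qk\pm k_*\|^2d\rho=O(\hbar/V_\ell^2). \tag{S10}$$

**Entropy.** Let $X\in[0,1)$ have law $\mu$ or $\rho$. Put $X_\ell=\lfloor q_\ell X\rfloor$ and $X'_\ell=\lfloor a_{\ell+1}\{q_\ell X\}\rfloor$. The pair $(X_\ell,X'_\ell)$ leaves at most three values for $X_{\ell+1}$. Also $X_0=0$, and $X_N$ determines $X$. So
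$$S_1(X)\le\sum_\ell\big[S_1(X'_\ell)+\ln3\big].$$

At a long level, Eqs. (S9) and (S10) show that $X'_\ell$ is specified by one bit and one integer of mean square $O(a_{\ell+1}w_\ell/V_\ell^2)$. An integer variable of mean square $\sigma^2$ has entropy at most $\ln(1+\sigma)+C$. Hence
$$S_1(X'_\ell)\le\tfrac12\ln a_{\ell+1}+C\Gamma_\ell.$$
At the other levels this bound is trivial. Summing gives
$$S_1(\mu),\,S_1(\rho)\le\tfrac12\ln L+C\sum_\ell\Gamma_\ell. \tag{S11}$$

**Spreading.** At a long level let $J=\lfloor\sqrt{|V_\ell|/\hbar}\rfloor$. For small $c_1$ we have $1\le J\le a_{\ell+1}/8$.

Suppose $V_\ell\,g(k)\ge0$. During the next $J$ steps of size $q\omega$, we have $g\operatorname{sgn}V_\ell\ge-4\pi J\hbar$. By Eq. (S6), each step multiplies $|f|$ by at least $1-CJ\hbar/|V_\ell|$. Since $J^2\hbar\le|V_\ell|$, all these values of $|f|$ are at least $c|f(k)|$. If $V_\ell\,g(k)\le0$, the same argument runs backward.

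This proves Eq. (S7). The separation condition of Lemma 3 follows from $\sum_{\ell<\ell'}a_{\ell+1}q_\ell\le2q_{\ell'}$. Therefore
$$S_\infty(\nu)\ge\tfrac12\ln L-C\sum_\ell\Gamma_\ell. \tag{S12}$$
Equations (S8), (S11) and (S12) prove Proposition 2. ∎

## S-4. Derivation of the universal bounds

Assume $\lambda\le\lambda_0$, so that $N\ge(\ln L)/\lambda_0$.

**Choice of levels.** Call $\ell\le N-7$ *regular* if $W_{\ell+6}\le M_0$. By Eq. (S3), we can choose $M_0=M_0(\lambda_0)$ so that this inequality fails at most $N/10$ times. At a regular level, $W_\ell\le8M_0$ and $8q_\ell\le q_{\ell+6}\le Cq_\ell$.

We will choose a large even integer $r$, then a large $R$, and then a small $\eta>0$. The constants $c,C$ below depend on $M_0$ but not on $r,R,\eta$.

Call $\ell$ *admissible* if $\ell$ and $\ell-r$ are regular, $q_\ell\le Rq_{\ell-r}$, and $\ln L\le q_\ell\le L/\ln^2L$. We have $\sum_\ell\ln(q_\ell/q_{\ell-r})\le r\lambda_0N$. So, for large $R$ and $L$, at least $N/2$ levels are admissible.

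Call an admissible level *aligned* if $\Theta_\ell(t)$ is within $\eta$ of $(0,0,\frac12,0)$ in each coordinate. By Lemma 2, most $t$ have at least $\eta^4N$ aligned levels. Fix one, and write $q=q_\ell$, $q'=q_{\ell-r}$ and $\kappa=1/\ln L$. Equation (S5) holds at both levels $\ell$ and $\ell-r$, with error $O(\kappa)$ and bounded coefficients.

**Step 1: the angles $2u$ and $2v$ are nearly resonant.** For $y=2u$ or $2v$, write $q_\ell y=i_1+\eta_1$ and $q_{\ell+1}y=i_2+\eta_2$, with integers $i_1,i_2$ and $|\eta_1|,|\eta_2|\le2\eta$. Multiplying the identity $q_{\ell+1}\delta_\ell-q_\ell\delta_{\ell+1}=\pm1$ by $y$ gives
$$\pm y\equiv(i_2q_\ell-i_1q_{\ell+1})\omega+\eta_2\delta_\ell-\eta_1\delta_{\ell+1}.$$
The integer in parentheses equals $\eta_1q_{\ell+1}-\eta_2q_\ell$. Changing the signs of $u,v$ if necessary, we obtain, for small $\eta$,
$$2u\equiv m_u\omega+O(\eta/q),\qquad 2v\equiv m_v\omega+O(\eta/q),\qquad 0\le m_u,m_v\le C\eta q\le q'/2. \tag{S13}$$

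**Step 2: the angles $u\pm v$ are nonresonant.** Let $\tilde q$ be $q$ or $q'$, and let $y=u\pm v-j\omega$ with $|j|\le2\tilde q$. We claim that $\|y\|\ge c/\tilde q$.

By Eq. (S13), $2y\equiv j'\omega+O(\eta/q)$, where $j'=m_u\pm m_v-2j$ and $|j'|\le5\tilde q$. If $j'\ne0$, regularity gives $\|j'\omega\|\ge c/\tilde q$, and the claim follows.

If $j'=0$, then $y$ is within $O(\eta/q)$ of $0$ or of $\frac12$. In this case $|j|\le C\eta q$, so $qy\equiv\frac12+O(\eta)$. This excludes the first alternative and proves the claim.

By Lemma 1(a), $B_\ell(k)$ can be small only if some $k+j\omega$ with $0\le j<q$ is close to $\pm v$ on the scale $1/q$. The analogous statement holds for $A_\ell$ and $\pm u$. The claim therefore implies, for all real $k$,
$$|A_\ell(k)|+|B_\ell(k)|\ge c,\qquad |A_\ell(k-q\omega)|+|B_\ell(k)|\ge c. \tag{S14}$$
The same bounds hold at level $\ell-r$. The second bound and Eq. (S5) give
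$$\max_\pm|f(k\pm q\omega)|\ge c|f(k)|. \tag{S15}$$

**Step 3: $A_\ell B_\ell$ has essentially one sign.** Let $P(y)=\prod_{j=0}^{q-1}2\sin\pi(y+j\omega)$ and $y=k-v$. By Eq. (S13) and Bernstein's inequality,
$$B_\ell(k)=\pm P(y)P(y+m_v\omega)+O(\eta),$$
with a sign independent of $k$. Up to another fixed sign, the product on the right is a square times
$$\prod_{j=0}^{m_v-1}4\sin\pi(y+j\omega)\,\sin\pi(y+j\omega+\delta).$$
This is nonnegative unless $\|k+j\omega-v\|\le|\delta|$ for some $0\le j<m_v$.

For such an exceptional $k$, the point $k+(j-m_v)\omega$ is within $2/q$ of $-v$. Lemma 1(a) then gives $|B_{\ell-r}(k-q'\omega)|\le Cq'/q\le C2^{-r/2}$. For large $r$, Eqs. (S14) and (S5) at level $\ell-r$ yield
$$|f(k)|\le C(2^{-r/2}+\kappa)\,|f(k-q'\omega)|.$$

The same factorization applies to $A_\ell$. Its exceptional $k$ satisfy $\|k+j\omega-u\|\le|\delta|$ for some $1\le j\le m_u$. Then $|A_{\ell-r}(k)|\le C2^{-r/2}$, and
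$$|f(k)|\le C(2^{-r/2}+\kappa)\,|f(k+q'\omega)|.$$

Let $\mathcal X$ be the union of the two exceptional sets. We have shown that, for a fixed sign $\sigma$,
$$\nu(\mathcal X)\le C(2^{-r/2}+\kappa)^2,\qquad \sigma A_\ell B_\ell\ge-C\eta\ \text{ outside }\mathcal X. \tag{S16}$$

**Step 4: $\mu$ has a large Fourier coefficient.** Put $z_k=Yf(k)\overline{f(k)}$. Multiply Eq. (S5) by $A_\ell\bar f$, and its conjugate by $B_\ell Yf$. Combining the two and using Eq. (S14) gives
$$z_k=\left[\frac{A_\ell B_\ell}{A_\ell^2+B_\ell^2}+O(\kappa)\right]\big(|f|^2+|Yf|^2\big).$$
Outside $\mathcal X$, it follows that $\sigma\operatorname{Re}z_k\ge|z_k|-C(\eta+\kappa)(|f|^2+|Yf|^2)$.

On $\mathcal X$, the Cauchy–Schwarz inequality gives $\sum_{\mathcal X}|z_k|\le\nu(\mathcal X)^{1/2}$. Equation (S15) gives $\sum_k|z_k|\ge c$. Hence
$$\left|\int e(qx)\,d\mu\right|=\Big|\sum_kz_k\Big|\ge c-C(2^{-r/2}+\eta+\kappa)\ge c/2, \tag{S17}$$
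once $r$ is large and $\eta$ is small. This fixes $r,R,\eta$ in terms of $\lambda_0$.

**Step 5: test functions.** For each of the measures $\mu$ and $\rho$, we construct a real function $T$ on the circle with these properties:

- $|T|\le C$, and $T$ is $Cq$-Lipschitz.
- The integral of $T$ against the measure is nonnegative.
- The mean of $T$ over any interval of length at least $K/q$ is at most $-c$, for all sufficiently large constants $K$.

For $\mu$, Eq. (S17) lets us take $T=\cos(2\pi qx+\varphi)-c$ with a suitable phase $\varphi$.

For $\rho$, let $\Phi=\max(0,1-|A_\ell|/c_2)$ with $c_2$ small. By Eqs. (S14) and (S5), $\rho(k)\le\frac12\rho(k+\delta)$ wherever $\Phi>0$. So $T(k)=\Phi(k-\delta)-2\Phi(k)$ has nonnegative integral.

By Bernstein's inequality, $\Phi$ is $Cq$-Lipschitz. It equals 1 at the zeros of $A_\ell$, whose gaps are at most $2/q$. Its mean over an interval of length at least $K/q$ is therefore at least $c$. The shift by $\delta$ changes this mean by at most $1/K$, so $T$ has the required properties.

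**Step 6: entropy.** We use an entropy increment argument in the spirit of the entropic proof of Chang's inequality [14]. Spread each atom of $\mu$ or $\rho$ uniformly over an interval of length $1/L$ centered on it. The resulting density $h$ satisfies $\int h\ln h=\ln L-S_1$.

Let $h_i$ be the average of $h$ over dyadic intervals of length $2^{-i}$. The quantities $\int h_i\ln h_i$ are nonnegative, nondecreasing in $i$, and at most $\int h\ln h$.

Choose $2^{-i}\in[K/q,2K/q)$ and $2^{-i'}\in(1/(2Kq),1/(Kq)]$, with $K$ a large constant. Then
$$\int Th_i\le-c,\qquad \int Th_{i'}\ge-C/K-Cq/L\ge-c/2.$$
So $\|h_{i'}-h_i\|_1\ge c$, and Pinsker's inequality gives
$$\int h_{i'}\ln h_{i'}-\int h_i\ln h_i=\int h_{i'}\ln\frac{h_{i'}}{h_i}\ge\tfrac12\|h_{i'}-h_i\|_1^2\ge c.$$

Keep a fixed fraction of the aligned levels, such that successive denominators differ by a factor of at least $4K^2$. Their ranges $[i,i']$ are disjoint, so the increments add:
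$$S_1(\mu),\,S_1(\rho)\le\ln L-c\eta^4N.$$
On the same levels, Eq. (S15) gives Eq. (S7) with $J_\ell=1$. Lemma 3 then gives $S_\infty(\nu)\ge c\eta^4N$. Since $N\ge(\ln L)/\lambda_0$, Proposition 3 follows. ∎

## S-5. Derivation of multifractality

Assume the hypotheses of (iii), and let $E$ be a retained eigenvalue. Then $|\operatorname{Im}u(E)|$ and $|\operatorname{Im}v(E)|$ are at most $(\ln L)/L$.

A product of fewer than $L$ consecutive factors $1-e(y+j\omega)$ splits into at most $a_{\ell+1}$ blocks of each length $q_\ell$. For real $y$, Lemma 1(a) and Eq. (S3) bound it by
$$\exp\Big[C\sum_\ell(a_{\ell+1}+W_\ell)\Big]\le L^{C_M}.$$
An imaginary shift of size $(\ln L)/L$ costs at most a further factor $L^{2\pi}$.

Each cofactor of the cyclic bidiagonal matrix $Z_{\chi'}$ is, up to a phase, a product of consecutive $A$'s and consecutive $B$'s. It is therefore at most $L^{C_M}$, for any twist $\chi'$.

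Choose $\chi'$ with $|\cos2\pi L\chi'-\cos2\pi L\chi|\ge1$. Since $F_\chi(E)=0$, Eq. (S1) gives $|\det Z_{\chi'}|\ge2L^{-M}$. Hence $\|Z_{\chi'}^{-1}\|\le L^{C_M}$.

Regard $(\psi_{n+1},\dots,\psi_{n+L})$ as a unit vector with twist $\chi'$. Only the two boundary equations change, so its image under $Z_{\chi'}$ has norm at most $4(|\psi_n|+|\psi_{n+1}|)$. Thus
$$|\psi_n|+|\psi_{n+1}|\ge L^{-C_M}\quad\text{for every }n.$$
It follows that $\sum\mu^s\ge\lfloor L/2\rfloor L^{-C_Ms}$, which proves (iii). ∎

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] T. Liu and X. Xia, Chin. Phys. Lett. **41**, 017102 (2024); arXiv:2302.02281.

[3] T. Liu, arXiv:2411.09067.

[4] T. Liu and X. Gao, arXiv:2605.10746.

[5] X. Tong, Q. Ding and X. Yang, arXiv:2608.11700.

[6] M. Kohmoto, B. Sutherland and C. Tang, Phys. Rev. B **35**, 1020 (1987); T. Fujiwara, M. Kohmoto and T. Tokihiro, Phys. Rev. B **40**, 7413 (1989).

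[7] Y. Hatsugai, M. Kohmoto and Y.-S. Wu, Phys. Rev. Lett. **73**, 1134 (1994).

[8] D. R. Grempel, S. Fishman and R. E. Prange, Phys. Rev. Lett. **49**, 833 (1982).

[9] A. Fedotov and F. Sandomirskiy, arXiv:1311.6930.

[10] L. N. Trefethen and S. J. Chapman, Commun. Pure Appl. Math. **57**, 1233 (2004).

[11] H. Maassen and J. B. M. Uffink, Phys. Rev. Lett. **60**, 1103 (1988).

[12] D. S. Lubinsky, J. Number Theory **76**, 217 (1999); C. Aistleitner and B. Borda, Math. Z. **302**, 759 (2022).

[13] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Ch. VIII.

[14] R. Impagliazzo, C. Moore and A. Russell, SIAM J. Discrete Math. **28**, 173 (2014).
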